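\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal $k$-regular maps of the plane]{Optimal $k$-regular maps of the plane\\ for up to nine points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous map $\R^2\to\R^N$ is $k$-regular if it sends any $k$ distinct points to linearly independent vectors. Cohen and Handel showed in 1978 that this forces $N\ge 2k-\alpha(k)$, where $\alpha(k)$ is the number of ones in the binary expansion of $k$. Their bound was known to be attained when $k$ is three or a power of two. For all other $k$ the best construction had $N=2k-1$. We show that the bound is attained for $k=5,6,7$ and $9$, and hence for every $k\le 9$. The maps are given on a disc by explicit polynomials, and the proof uses a normal form for real Gorenstein points of the punctual Hilbert scheme.
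\end{abstract}

\maketitle

\section{Introduction}

A vector space $V$ of real functions on a set $X$ is \emph{$k$-interpolating} if arbitrary values at any $k$ distinct points of $X$ are taken by some function in $V$. Equivalently, a basis of $V$ defines a \emph{$k$-regular} map $X\to\R^{\dim V}$, meaning that any $k$ distinct points have linearly independent images. On the line, the polynomials of degree less than $k$ form such a space of dimension $k$. In the plane more functions are needed. The question of how many goes back to work of Haar and Kolmogorov on Chebyshev approximation, and to Borsuk \cite{Borsuk}.

\begin{definition}
We write $N(k)$ for the least dimension of a $k$-interpolating space of continuous real functions on $\R^2$.
\end{definition}

Let $z=x+iy$ and $\rho=x^2+y^2$. For complex-valued functions $f_1,\dots,f_r$, let $\langle f_1,\dots,f_r\rangle$ denote the real span of their real and imaginary parts. The space $\langle 1,z,\dots,z^{k-1}\rangle$ is $k$-interpolating by the Vandermonde determinant. In the other direction, Cohen and Handel \cite{CH} obtained a lower bound from Stiefel--Whitney classes on the configuration space of the plane; see also Vassiliev \cite{Vassiliev}. Together these give
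\begin{equation}\label{eq:bounds}
2k-\alpha(k)\le N(k)\le 2k-1,
\end{equation}
where $\alpha(k)$ is the number of ones in the binary expansion of $k$.

The two bounds agree when $k$ is a power of two. The lower bound is also attained for $k=3$, by $\langle 1,z,\rho\rangle$, since no three points of a paraboloid are collinear; see \cite{HS} and \cite[Section 2]{BLZ}. Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM} introduced a general construction of $k$-regular maps from punctual Hilbert schemes, with further explicit examples given by Micha{\l}ek and Miller \cite{MM}. For the plane it again yields $2k-1$. To our knowledge, neither bound in \eqref{eq:bounds} has been improved for any $k>3$.

Our main result settles the first four open cases.

\begin{theorem}\label{t:main}
We have
\[
N(5)=8,\qquad N(6)=10,\qquad N(7)=11,\qquad N(9)=16.
\]
Thus $N(k)=2k-\alpha(k)$ for all $k\le 9$.
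\end{theorem}

Since an open disc is diffeomorphic to the plane, it is enough to construct interpolating spaces on a disc. This can be done with polynomials. Set
\begin{align*}
V_5&=\langle 1,\ z,\ z^2,\ z^3,\ \rho+\rho^2\rangle,\\
V_7&=\langle 1,\ z,\ z^2,\ z^3,\ \rho+\rho^3,\ z(\rho+\rho^2),\ \rho^2\rangle,\\
V_9(\varepsilon)&=\langle 1,\ z,\ z^2,\ z^3,\ \rho-y^7,\ z(\rho+\rho^3),\ z^2\rho,\ z^4+z^5,\ \rho^2+\rho^3,\ \rho^4+\varepsilon y^7\rangle .
\end{align*}
These spaces have dimensions $8$, $11$ and $16$.

\begin{theorem}\label{t:explicit}
On a sufficiently small disc centered at the origin, $V_5$ is $5$-interpolating and $V_7$ is $7$-interpolating. For every sufficiently small $\varepsilon>0$, the space $V_9(\varepsilon)$ is $9$-interpolating on some disc centered at the origin.
\end{theorem}

Following \cite{BJJM}, we prove this by letting the $k$ points collide. The problem then becomes one of showing that a linear space misses a certain variety of functionals supported at the origin. A dimension count gives $2k-1$. Over $\C$ this cannot be improved for $k=5$ or $7$: when $k$ is prime there is no continuous complex $k$-regular map $\C^2\to\C^{2k-2}$ \cite{BCLZ}. The saving comes from having to miss only the \emph{real} points. We choose the higher-order terms in $V_5$ and $V_7$ so that the equations force a positive quantity to vanish. For $V_9(0)$ this does not exclude all real solutions, and we use the signature of a quadratic form to show that they disappear when $\varepsilon>0$.

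We do not determine $N(k)$ for all $k$. The problem remains open for every $k\ge10$ that is not a power of two; see Section~\ref{s:larger}.

Section~\ref{s:functionals} contains the reduction to functionals at the origin, and a normal form for these. Theorems~\ref{t:main} and~\ref{t:explicit} are proved in Section~\ref{s:spaces}.

\section{Functionals supported at a point}\label{s:functionals}

In this section we recall a criterion for a space of polynomials to be $k$-interpolating near the origin, and put the functionals that occur in it into a form suited to computation.

\begin{notation}
Let $S=\R[x,y]$ and $\m=(x,y)$. A \emph{functional} is a linear map $\varphi\colon S\to\R$. We extend it $\C$-linearly to $\C[x,y]$, so $\varphi$ vanishes on $\langle f\rangle$ if and only if $\varphi(f)=0$. The \emph{moments} of $\varphi$ are $m_{ij}=\varphi(x^iy^j)$.

The \emph{rank} $\rk\varphi$ is the rank of the symmetric bilinear form $B_\varphi(f,g)=\varphi(fg)$. The radical of $B_\varphi$ is an ideal $I_\varphi$, and $\rk\varphi=\dim S/I_\varphi$. We call $\varphi$ \emph{punctual} if it vanishes on a power of $\m$. Its \emph{order} is then the largest $d$ with $\varphi(\m^d)\ne0$. The zero functional has order $-1$.
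\end{notation}

For nonzero punctual $\varphi$, the ideal $I_\varphi$ is a real Gorenstein point of the punctual Hilbert scheme of the plane. The condition $\rk\varphi\le k$ is the vanishing of all minors of size $k+1$ of $B_\varphi$, so it passes to pointwise limits.

\subsection{The local criterion}

\begin{definition}
A subspace $V\subseteq S$ is \emph{$k$-separating} if no nonzero punctual functional of rank at most $k$ vanishes on $V$.
\end{definition}

The following is the principle underlying the constructions of \cite{BJJM} and \cite{MM}. We give a direct proof of the version we need.

\begin{proposition}\label{p:local}
A $k$-separating subspace of $S$ is $k$-interpolating on some disc centered at the origin.
\end{proposition}

\begin{proof}
Suppose that $V\subseteq S$ is not $k$-interpolating on any such disc. Then for every $n$ there are distinct points $p_1,\dots,p_k$ within distance $1/n$ of the origin, and real weights $w_j$, not all zero, such that $\mu_n(f)=\sum_j w_jf(p_j)$ vanishes on $V$. The polynomials of degree less than $k$ are $k$-interpolating, so $\mu_n$ does not vanish on all of them. Scale $\mu_n$ so that its moments of degree less than $k$ have maximum absolute value $1$.

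Let $\ell_1\cdots\ell_r$ be a monomial of degree $r\ge k$, with each $\ell_j\in\{x,y\}$. The polynomial
\[
\prod_{j\le k}\bigl(\ell_j-\ell_j(p_j)\bigr)\prod_{j>k}\ell_j
\]
vanishes at every $p_j$, so is killed by $\mu_n$. It differs from $\ell_1\cdots\ell_r$ by monomials of lower degree with coefficients $O(1/n)$. By induction on $r$ we get $\mu_n(\ell_1\cdots\ell_r)\to0$. A subsequence of the $\mu_n$ therefore converges pointwise to a nonzero functional $\varphi$ with $\varphi(\m^k)=0$. Each $\mu_n$ has rank at most $k$ and vanishes on $V$, so the same holds for $\varphi$. Thus $V$ is not $k$-separating.
\end{proof}

\subsection{A normal form}

Let $\varphi$ be punctual of order $d$. For $0\le s\le d$, the form $B_\varphi$ induces the \emph{catalecticant} pairing
\[
\Cat_s(\varphi)\colon\ \m^s/\m^{s+1}\times\m^{d-s}/\m^{d-s+1}\to\R .
\]
Each of these is nonzero, because $\m^s\m^{d-s}=\m^d$. We set
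\[
\sigma(\varphi)=\sum_{s=0}^d\rk\Cat_s(\varphi)\ \ge\ d+1,
\]
with $\sigma(0)=0$.

\begin{lemma}\label{l:triangular}
Let $\varphi$ be punctual of order $d$. Let $B$ be a bilinear form on $S$ such that $B(f,g)=\varphi(fg)$ whenever $f\in\m^s$, $g\in\m^{s'}$ and $s+s'\ge d$. Then $\rk B\ge\sigma(\varphi)$. In particular, $\rk\varphi\ge\sigma(\varphi)\ge d+1$.
\end{lemma}

\begin{proof}
Consider the matrix of $B$ on the monomials of degree at most $d$, grouped by degree. The blocks with $s+s'>d$ vanish, and the blocks with $s+s'=d$ are the $\Cat_s(\varphi)$. Choose a nonsingular square submatrix of maximal size in each of the latter. The chosen rows and columns form a nonsingular block triangular matrix of size $\sigma(\varphi)$.
\end{proof}

The next proposition says that when the rank is small compared with the order, $\varphi$ is concentrated along a smooth curve $y=c(x)$, up to a remainder $\psi$ of low order. It is a case of Iarrobino's symmetric decomposition \cite{Iarrobino}. We include a proof, as we need real coefficients and may change coordinates only by rotations.

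\begin{proposition}\label{p:normal}
Let $\varphi$ be punctual of order $d\ge3$, with $\rk\varphi<2d$. After rotating the coordinates and multiplying $\varphi$ by a nonzero real number, the following hold.
\begin{enumerate}
\item We have $\varphi(f)=f(1,0)$ for every form $f$ of degree $d$.
\item The form $B_\varphi$ is nondegenerate on $U=\operatorname{span}(1,x,\dots,x^d)$.
\item There is a real polynomial $c=c_2x^2+\dots+c_dx^d$ such that $u=y-c$ satisfies $\varphi(x^iu)=0$ for all $i\ge0$.
\item Define $\psi(f)=\varphi(u^2f)$, and let $e$ be the order of $\psi$. Then
\begin{equation}\label{eq:rank}
\rk\varphi\ \ge\ d+1+\sigma(\psi)\ \ge\ d+e+2 .
\end{equation}
\item We have $m_{ij}=\varphi(x^ic^j)$ if $j\le1$ or $i+j>e+2$. If $j\ge2$ and $i+j\ge e+2$, then
\begin{equation}\label{eq:remainder}
m_{ij}=\varphi(x^ic^j)+\psi(x^iy^{j-2}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
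By Lemma~\ref{l:triangular} we have $\sigma(\varphi)<2d$, so $\Cat_s(\varphi)$ has rank one for some $1\le s\le d-1$. In the monomial bases this is a Hankel matrix in the moments of degree $d$, with at least two rows and two columns. Its $2\times2$ minors cut out the rational normal curve \cite[Lecture 9]{Harris}. Hence there are a real unit vector $v$ and a real $\lambda\ne0$ with $\varphi(f)=\lambda f(v)$ for all forms $f$ of degree $d$. Rotating $v$ to $(1,0)$ and dividing by $\lambda$ gives (1).

If $p\in U$ has lowest term $p_jx^j$, then $\varphi(x^{d-j}p)=p_j$. This proves (2). It also shows that for $p\in U$ and $n\ge0$,
\begin{equation}\label{eq:divisible}
\varphi(x^ip)=0\text{ for all }i\ge0\text{ with }i>d-n\quad\Longrightarrow\quad x^n\text{ divides }p.
\end{equation}
Let $\pi\colon S\to U$ be the orthogonal projection for $B_\varphi$. Then $\varphi(x^i\pi(f))=\varphi(x^if)$ for all $i\ge0$, both sides being zero when $i>d$. Put $c=\pi(y)$. By (1) we have $\varphi(x^iy)=0$ for $i>d-2$, so $x^2$ divides $c$ by \eqref{eq:divisible}. This proves (3). Note that $S=\R[x,u]$ and $\m=(x,u)$.

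For (4) we may assume that $\psi\neq0$. Since $u^2\m^{d-2}\subseteq y\m^{d-1}+\m^{d+1}$, part (1) gives $e\le d-3$. Define
\[
B(f,g)=B_\varphi\bigl(uf-\pi(uf),\,ug-\pi(ug)\bigr)=\psi(fg)-\varphi\bigl(\pi(uf)\pi(ug)\bigr).
\]
This form is pulled back from the orthogonal complement of $U$, so $\rk\varphi\ge d+1+\rk B$.

Let $f\in\m^s$, and write $f=f_0(x)+uf_1$ with $f_1\in\m^{s-1}$, where $\m^{-1}=S$. By (3) we have $\varphi(x^iuf)=\psi(x^if_1)$, which vanishes for $i>e+1-s$. By \eqref{eq:divisible}, the polynomial $\pi(uf)$ is divisible by $x^{d-e-1+s}$. If also $g\in\m^{s'}$ with $s+s'\ge e$, then $\pi(uf)\pi(ug)$ is divisible by $x^{2d-e-2}$. As $2d-e-2>d$, it is killed by $\varphi$, and so $B(f,g)=\psi(fg)$. Lemma~\ref{l:triangular}, applied to $\psi$, now gives $\rk B\ge\sigma(\psi)$. This proves (4).

For $j\le 1$, part (5) follows from (3). For $j\ge2$ we have
\[
y^j=(c+u)^j=c^j+jc^{j-1}u+u^2h,\qquad h\equiv y^{j-2}\pmod{\m^{j-1}}.
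\]
By (3) this gives $m_{ij}=\varphi(x^ic^j)+\psi(x^ih)$. When $i+j\ge e+2$, the functional $\psi$ vanishes on $\m^{i+j-1}$, and \eqref{eq:remainder} follows. Its last term is zero when $i+j>e+2$.
\end{proof}

\begin{notation}
We say that $\varphi$ is in \emph{normal form} if it satisfies the conclusions of Proposition~\ref{p:normal}. We then write $a_l=\varphi(x^{d-l})$, so $a_0=1$.
\end{notation}

\begin{example}
The number $\varphi(x^ic^j)$ is the coefficient of $x^d$ in $x^ic^j\sum_l a_lx^l$. It vanishes when $w=d-i-2j$ is negative. For small $j$ and $w$ its values are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & j=1 & j=2 & j=3\\ \hline
w=0 & c_2 & c_2^2 & c_2^3\\
w=1 & c_3+a_1c_2 & 2c_2c_3+a_1c_2^2 & 3c_2^2c_3+a_1c_2^3
\end{array}
\end{equation}
If $c_2=0$, then the value for $j=2$ and $w=2$ is $c_3^2$.
\end{example}

\section{The interpolating spaces}\label{s:spaces}

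We now show that the spaces of Theorem~\ref{t:explicit} are separating. All of them contain $\langle z^2,z^3\rangle$. If $\varphi$ vanishes on this subspace, then
\begin{equation}\label{eq:harmonic}
m_{20}=m_{02},\qquad m_{30}=3m_{12},\qquad m_{03}=3m_{21},
\end{equation}
and consequently
\begin{equation}\label{eq:low}
\varphi(\rho)=2m_{02},\qquad \varphi(z\rho)=4m_{12}+\tfrac43\,i\,m_{03}.
\end{equation}
A rotation fixes $\rho$ and multiplies $z$ by a complex number of modulus one, so these identities hold in every rotated coordinate system. We also use throughout that, for $\varphi$ of order $d$ in normal form,
\begin{equation}\label{eq:top}
\varphi(z^r\rho^s)=1\qquad\text{whenever } r+2s=d.
\end{equation}

\subsection{Five and seven points}

The spaces $V_5$ and $V_7$ are invariant under rotations. A functional vanishing on one of them therefore still does so after it is put in normal form.

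\begin{proposition}\label{p:five}
The space $V_5$ is $5$-separating.
\end{proposition}

\begin{proof}
Suppose that $\varphi\ne0$ is punctual of rank at most $5$ and vanishes on $V_5$. Its order $d$ is at most $4$ by Lemma~\ref{l:triangular}. If $d\le2$, then $\varphi$ vanishes on $\langle1,z,z^2,\rho\rangle$. This is the space of all polynomials of degree at most $2$, so $\varphi=0$.

Thus $d\ge3$, and since $5<2d$ we may put $\varphi$ in normal form. If $d=3$, then $\varphi(z^3)=1$, a contradiction. If $d=4$, then $\psi=0$ by \eqref{eq:rank}, so $m_{02}=c_2^2$. Now \eqref{eq:low} and \eqref{eq:top} give
\[
\varphi(\rho+\rho^2)=2c_2^2+1>0,
\]
which is again a contradiction.
\end{proof}

\begin{proposition}\label{p:seven}
The space $V_7$ is $7$-separating.
\end{proposition}

\begin{proof}
Suppose that $\varphi\ne0$ is punctual of rank at most $7$ and vanishes on $V_7$. Its order $d$ is at most $6$. If $d\le3$, then $\varphi$ vanishes on $\langle1,z,z^2,z^3,\rho,z\rho\rangle$. This is the space of all polynomials of degree at most $3$, so $\varphi=0$. Thus $d\ge4$, and since $7<2d$ we may put $\varphi$ in normal form. The case $d=4$ is impossible, as it gives $\varphi(\rho^2)=1$.

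Suppose that $d=5$. Then $e\le0$ by \eqref{eq:rank}, so $m_{12}=c_2^2$. By \eqref{eq:low} and \eqref{eq:top}, the real part of $\varphi(z\rho+z\rho^2)$ is $4c_2^2+1$. This is nonzero, a contradiction.

Suppose finally that $d=6$. Then $\psi=0$, so $m_{ij}=\varphi(x^ic^j)$ for all $i,j$. The only moments of degree five that can be nonzero are $m_{50}=a_1$ and $m_{41}=c_2$, so $\varphi(z\rho^2)=a_1+ic_2$. Since $m_{03}=c_2^3$, the imaginary part of the equation $\varphi(z\rho+z\rho^2)=0$ reads
\[
\tfrac43c_2^3+c_2=0 .
\]
As $c_2$ is real, it is zero. Hence $m_{02}=c_3^2$, and
\[
\varphi(\rho+\rho^3)=2c_3^2+1>0.
\]
This contradiction completes the proof.
\end{proof}

\begin{example}
The signs in $V_7$ matter. Let $\varphi(f)$ be the coefficient of $t^6$ in
\[
(1+t^4/2)\,f\bigl(t,\,t^3/\sqrt2\bigr).
\]
This functional has rank $7$. It vanishes on the space obtained from $V_7$ by replacing $\rho+\rho^3$ with $\rho-\rho^3$, so that space is not $7$-separating.
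\end{example}

\subsection{Nine points}

We first study the functionals vanishing on $V_9(0)$. We write $q$ for the polynomial $y^7$ in the original coordinates, so that its meaning is unchanged when we rotate.

\begin{proposition}\label{p:sign}
Let $\varphi\ne0$ be a punctual functional of rank at most $9$ that vanishes on $V_9(0)$. Then $\varphi(q)\ne0$. If $\varphi(q)>0$, then $B_\varphi$ is positive definite on a five-dimensional subspace of $S$.
\end{proposition}

\begin{proof}
The order $d$ of $\varphi$ is at most $8$. If $d\le4$, then $\varphi$ vanishes on
\[
\langle1,z,z^2,z^3,z^4,\rho,z\rho,z^2\rho,\rho^2\rangle.
\]
This is the space of all polynomials of degree at most $4$, so $\varphi=0$. Thus $d\ge5$, and since $9<2d$ we may put $\varphi$ in normal form. This rescales $\varphi$, possibly by a negative number; we undo the rescaling at the end. As $\varphi(\rho^4)=0$, we have $d\ne8$ by \eqref{eq:top}.

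In the new coordinates the original function $z$ is $\omega z$, for some $\omega\in\C$ with $|\omega|=1$. Thus $\varphi$ vanishes on
\[
z^2,\quad z^3,\quad \rho-q,\quad z(\rho+\rho^3),\quad z^2\rho,\quad z^4+\omega z^5,\quad \rho^2+\rho^3 .
\]
Since $z^2\rho=x^4-y^4+2i(x^3y+xy^3)$, we have
\begin{equation}\label{eq:quartic}
m_{40}=m_{04},\qquad m_{31}=-m_{13}.
\end{equation}
Using this, the conditions from $\rho^2+\rho^3$ and $z^4+\omega z^5$ become
\begin{align}
2m_{04}+2m_{22}+\varphi(\rho^3)&=0,\label{eq:A}\\
2m_{04}-6m_{22}-8i\,m_{13}+\omega\,\varphi(z^5)&=0.\label{eq:B}
\end{align}

\smallskip
\noindent\emph{Case $d=5$.}
Here $\varphi(\rho^3)=0$ and $\varphi(z^5)=1$. So $m_{22}=-m_{04}$ by \eqref{eq:A}, and then $8(m_{04}-i\,m_{13})=-\omega\ne0$ by \eqref{eq:B}. By \eqref{eq:rank} we have $e\le2$, so \eqref{eq:remainder} applies to $m_{22}$, $m_{13}$ and $m_{04}$. In each case $x^ic^j\in\m^6$, and therefore
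\[
\psi(x^2)=m_{22},\qquad\psi(xy)=m_{13},\qquad\psi(y^2)=m_{04}.
\]
It follows that $e=2$, and that $\Cat_1(\psi)$ has determinant $-m_{04}^2-m_{13}^2\ne0$. Thus $\sigma(\psi)=1+2+1$, and \eqref{eq:rank} gives $\rk\varphi\ge10$. This case does not occur.

\smallskip
\noindent\emph{Case $d=6$.}
Here $e\le1$, so $m_{04}=0$ and $m_{22}=c_2^2$. Equation \eqref{eq:A} reads $2c_2^2+1=0$, so this case does not occur either.

\smallskip
\noindent\emph{Case $d=7$.}
Here $e\le0$, so $m_{ij}=\varphi(x^ic^j)$ whenever $i+j\ge3$. By \eqref{eq:low} and \eqref{eq:top}, the condition $\varphi(z\rho+z\rho^3)=0$ says that
\[
4m_{12}+1=0,\qquad m_{03}=0.
\]
If $c_2=0$, then $m_{12}=c_3^2\ge0$, which is impossible. So $c_2\ne0$. By \eqref{eq:table} we have $m_{03}=3c_2^2c_3+a_1c_2^3$, and hence $c_3=-a_1c_2/3$. We then compute
\[
m_{04}=0,\qquad m_{22}=2c_2c_3+a_1c_2^2=\tfrac13a_1c_2^2,\qquad\varphi(\rho^3)=m_{60}=a_1 .
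\]
Equation \eqref{eq:A} becomes $a_1(\frac23c_2^2+1)=0$. Therefore
\[
a_1=c_3=m_{22}=0.
\]

We next determine $\omega$. We have $m_{41}=c_3+a_1c_2=0$ and $m_{23}=m_{05}=0$. The imaginary part of $\varphi(z^5)$ is $5m_{41}-10m_{23}+m_{05}$, so $\varphi(z^5)$ is real. As $m_{13}=c_2^3$, equation \eqref{eq:B} reads
\[
\omega\,\varphi(z^5)=8i\,c_2^3\ne0.
\]
Hence $\omega=\pm i$. In the new coordinates $q=(\im(\omega z))^7$, so Proposition~\ref{p:normal}(1) gives
\[
\varphi(q)=(\im\omega)^7=\pm1.
\]

Finally we compute $\varphi(u^2)$. By \eqref{eq:quartic} we have $a_3=m_{40}=m_{04}=0$. By \eqref{eq:harmonic} we have $m_{21}=m_{03}/3=0$, and since
\[
m_{21}=c_5+a_1c_4+a_2c_3+a_3c_2,
\]
this gives $c_5=0$. Now $\varphi(c^2)$ is the sum of the products $c_rc_sa_l$ with $r,s\ge2$, $l\ge 0$ and $r+s+l=7$. Each product has a factor of odd index, which is one of $a_1,a_3,c_3,c_5$. So $\varphi(c^2)=0$. Using \eqref{eq:remainder}, \eqref{eq:low} and $\varphi(\rho-q)=0$, we conclude that
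\begin{equation}\label{eq:usquare}
\varphi(u^2)=\psi(1)=m_{02}=\tfrac12\varphi(\rho)=\tfrac12\varphi(q)\ne0.
\end{equation}

The form $B_\varphi$ is nondegenerate on the eight-dimensional space $U$, and vanishes identically on $\operatorname{span}(x^4,\dots,x^7)$. It thus has signature $(4,4)$ on $U$. The element $u$ is orthogonal to $U$. These two facts, and the relation $\varphi(u^2)=\frac12\varphi(q)\ne0$ of \eqref{eq:usquare}, are unaffected by rescaling, so they hold for the original functional. If $\varphi(q)>0$, then $u$ and a four-dimensional positive definite subspace of $U$ span the required subspace.
\end{proof}

\begin{proposition}\label{p:nine}
The space $V_9(\varepsilon)$ is $9$-separating for all sufficiently small $\varepsilon>0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are positive numbers $\varepsilon_n\to0$, and nonzero punctual functionals $\varphi_n$ of rank at most $9$ vanishing on $V_9(\varepsilon_n)$. By Lemma~\ref{l:triangular} these lie in the finite-dimensional space $(S/\m^9)^*$. After rescaling and passing to a subsequence, they converge to a nonzero punctual functional $\varphi$. This has rank at most $9$ and vanishes on $V_9(0)$.

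By Proposition~\ref{p:sign}, after changing the signs of $\varphi$ and all the $\varphi_n$ if necessary, we have $\varphi(q)>0$, and $B_\varphi$ is positive definite on a five-dimensional subspace $P\subseteq S$. Both conditions are open. Fix $n$ so large that $\varphi_n(q)>0$ and $B_{\varphi_n}$ is positive definite on $P$. Then
\[
\varphi_n(\rho^4)=-\varepsilon_n\varphi_n(q)<0,
\]
so $\varphi_n$ has order $8$.

Choose coordinates in which a multiple of $\varphi_n$ is in normal form. In these coordinates $\varphi_n(x^8)=\varphi_n(\rho^4)<0$. Let $Q=\operatorname{span}(x^4,\dots,x^8)$. For $p=p_4x^4+\dots+p_8x^8\in Q$ we have
\[
\varphi_n(p^2)=p_4^2\,\varphi_n(x^8)\le0.
\]
The space $Q$ injects into $S/I_{\varphi_n}$ by Proposition~\ref{p:normal}(2), and $P$ injects because the form is definite on it. Their images meet only in zero, since the form is positive definite on one and negative semidefinite on the other. Thus $\rk\varphi_n\ge10$, a contradiction.
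\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:explicit}}

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Apply Proposition~\ref{p:local} to the spaces of Propositions~\ref{p:five}, \ref{p:seven} and~\ref{p:nine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The lower bound $N(k)\ge2k-\alpha(k)$ is the theorem of Cohen and Handel \cite{CH}. The matching upper bounds for $k=1,2,3,4,8$ were recalled in the introduction. Pulling back the spaces of Theorem~\ref{t:explicit} along a diffeomorphism from $\R^2$ to a small disc gives $N(5)\le8$, $N(7)\le11$ and $N(9)\le16$.

For $k=6$, let $D$ be a disc centered at the origin on which $V_7$ is $7$-interpolating. The functions in $V_7$ that vanish at the origin form the ten-dimensional space
\[
V_6=\langle z,\ z^2,\ z^3,\ \rho+\rho^3,\ z(\rho+\rho^2),\ \rho^2\rangle .
\]
Given values at six points of $D\setminus\{0\}$, some function in $V_7$ takes these values and is zero at the origin. So $V_6$ is $6$-interpolating on every open disc contained in $D\setminus\{0\}$. Hence $N(6)\le10$.
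\end{proof}

\subsection{Discussion of larger $k$}\label{s:larger}

Each of the proofs above divides the functionals of rank at most $k$ into two classes. Those of small order are excluded by linear algebra, and all the others satisfy $\rk\varphi<2d$, so have a normal form. For $k=10$ these two classes no longer cover everything.

\begin{example}
Let $\varphi$ have $m_{50}=m_{05}=1$, and all other moments zero. Then $I_\varphi=(xy,\,x^5-y^5)$, so $\varphi$ has order $5$ and rank $10$. The pairing $\Cat_1(\varphi)$ has rank two, so $\varphi$ has no normal form. On the other hand, the polynomials of degree at most $5$ form a space of dimension $21$, while $2k-\alpha(k)=18$ for $k=10$. Functionals of order five therefore cannot all be excluded by linear algebra.
\end{example}

\begin{remark}
Proposition~\ref{p:local} holds for every $k$, so a $k$-separating space of dimension $2k-\alpha(k)$ would determine $N(k)$ in general. We do not know whether such spaces always exist. The smallest undecided value is now $N(10)$, which is $18$ or $19$.
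\end{remark}

\end{document}
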